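\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}

\title{All Order Effective Action of IIB Matrix Model\\ on Fuzzy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the leading effective action of IIB matrix model on fuzzy spaces to all orders of the planar loop expansion. It was known up to two loops on a few symmetric backgrounds. We prove that, on an arbitrary background and below fourth order in commutators, it equals the classical action of redefined matrices. These matrices are measured by the gauge invariant operators $\Tr(u\cdot A)^k$ with null $u$. Under the usual large $N$ power counting, the effective action of $n$ coincident fuzzy $S^2\times S^2$ is therefore $36n\tau^2$ to all orders, where $\tau$ is the anisotropy of the moment of inertia tensor. For $CP^2$ it is $72n\tau^2$. We also obtain the two loop action on a general fuzzy manifold and evaluate it on $CP^2$ in closed form. The known two loop minimum is not a stationary point with respect to the gauge invariant size of the space.
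\end{abstract}

\section{Introduction}

In IIB matrix model \cite{IKKT}, space-time is a configuration of ten matrices, and its dimension and size should follow from their dynamics. Early approaches to this problem include the branched polymer picture \cite{BP} and the Gaussian expansion \cite{NS}. Fuzzy homogeneous spaces \cite{Mathom} offer candidate space-times on which the effective action can be computed diagram by diagram.

Imai, Kitazawa, Takayama and Tomino carried out this computation on fuzzy $S^2\times S^2$ up to two loops \cite{IKTT}. They found a minimum at a finite value of the 't Hooft coupling. Assuming a supersymmetric cancellation at each higher order, they argued that the effective action is $O(N)$ in 4 dimensions and $O(N^{4/3})$ in 6 dimensions, multiplied by an unknown function of the coupling.

The two loop analysis was extended to unequal spheres \cite{IT,KKT1}, to tori \cite{BHKK} and to $CP^2$ \cite{KKT2}. The moment of inertia tensor was computed to the same order in \cite{KTT}. On general backgrounds the one loop action is well understood \cite{IKKT,St1,St2}. At the two loop minimum, however, the two loop term is as large as the tree term. The meaning of the minimum thus depends on higher orders, which to our knowledge have not been determined.

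In this paper we determine the leading effective action to all orders in terms of gauge invariant observables. We prove the assumed cancellation, and show that the surviving terms are the classical action of matrices $Y_\mu$ fixed by $\Tr(u\cdot Y)^k=\langle\Tr(u\cdot A)^k\rangle$ for null vectors $u$. No symmetry of the background is required. On homogeneous spaces, the unknown function of \cite{IKTT} turns out to be proportional to the square of the anisotropy of $\langle\Tr A_\mu A_\nu\rangle$. This confirms the scaling laws of \cite{IKTT}. It also shows that the two loop minimum does not stabilize the physical size of the space.

Our method descends from the non-renormalization theorems for D-particles of Paban, Sethi and Stern \cite{PSS} and of Kazama and Muramatsu \cite{KM1,KM2}. The latter authors treat the background gauge and field redefinitions for a source and a probe. Polynomial single trace deformations of maximally supersymmetric theories were classified in \cite{MS,CLWY}. The protection of chiral primary expectation values is familiar on the Coulomb branch of ${\cal N}=4$ Yang-Mills theory \cite{ST}. For IIB matrix model, Muramatsu \cite{Mur} obtained a non-renormalization theorem within an ansatz whose coefficients depend only on $\Tr X_\mu X_\mu$, where $X_\mu$ is the background. Feynman graphs on a fuzzy space produce non-polynomial terms with arbitrarily many traces, which lie outside these settings. We treat all such terms and identify the redefinition with observables. The identification is essential, since on a homogeneous space any small correction could be absorbed into the radius.

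Section 2 states the result for general backgrounds. Section 3 applies it to homogeneous spaces, and section 4 contains our conclusions. The proof is given in Appendix A and the explicit loop calculations in Appendix B.

\section{Effective action on general backgrounds}

The Euclidean action is
\begin{equation}
S=-\frac14\Tr[A_\mu,A_\nu]^2-\frac12\Tr\psi\Gamma^\mu[A_\mu,\psi].
\end{equation}
Here $\Gamma^\mu$ are the symmetric $16\times16$ chiral Dirac matrices, with $\Gamma^\mu\bar\Gamma^\nu+\Gamma^\nu\bar\Gamma^\mu=2\delta^{\mu\nu}$. The action is invariant under the supersymmetry
\begin{equation}
\delta_\epsilon A_\mu=\epsilon\Gamma_\mu\psi,\qquad
\delta_\epsilon\psi\propto[A_\mu,A_\nu]\bar\Gamma^\mu\Gamma^\nu\epsilon,
\end{equation}
and under shifts of $A_\mu$ and $\psi$ by multiples of the unit matrix.

We expand around a background $(X_\mu,\Psi)$, which need not solve the equations of motion. We add the gauge fixing term $-\Tr([X_\mu,A_\mu])^2/2\alpha$ and its ghosts. The effective action $W$ is $S[X,\Psi]$ plus the planar one particle irreducible (1PI) vacuum graphs. The expectation value $\langle O\rangle$ is the sum of planar 1PI graphs with one insertion of $O$. The calculations of \cite{IKTT,IT,KKT1,KKT2,KTT} use $\alpha=1$.

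Let us explain how these quantities are expanded in commutators. An $L$ loop planar graph has $L+1$ index loops, which we call faces. If the graph is 1PI, every propagator separates two different faces. We may give each face $a$ its own background
\begin{equation}
X_a=x_a{\bf 1}+\xi_a,\qquad \Psi_a ,
\label{faces}
\end{equation}
where the $x_a\in{\mathbb R}^{10}$ are distinct points, and expand in the matrices $\xi_a$ and $\Psi_a$. Each term is a product of one trace per face. Its coefficient is a rational function of the differences $x_{ab}=x_a-x_b$, and no zero mode is encountered.

By the Poincar\'e--Birkhoff--Witt theorem, a product of matrices is uniquely a sum of symmetrized products of the matrices and their nested graded commutators. To each term we assign
\begin{equation}
\text{order}=(\text{number of commutators})+\tfrac12(\text{number of fermions}).
\end{equation}
This grading is compatible with the cyclicity of the trace. The classical action has order 2. The symmetry
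\begin{equation}
A_\mu\to A_\mu^T,\qquad \psi\to i\psi^T
\label{transp}
\end{equation}
multiplies a term of order $r$ by $(-1)^r$, so $W$ contains only even orders.

Our main result is the following.

\medskip
\noindent{\bf Theorem.} {\it For each $\alpha$, and to all orders of the planar loop expansion, there is a change of variables
\begin{equation}
Y_\mu=X_\mu+w_\mu(X),\qquad \eta=\Psi+K(X)\Psi ,
\label{redef}
\end{equation}
where $w$ and $K$ are multi-trace expressions without commutators or fermions, such that
\begin{align}
W[X,\Psi]&=S[Y,\eta]+(\text{order}\ge4),\label{main1}\\
\langle\Tr(u\cdot A)^k\rangle&=\Tr(u\cdot Y)^k+(\text{order}\ge2)\label{main2}
\end{align}
for every $k\geq1$ and every complex vector $u$ with $u^2=0$.}
\medskip

The mechanism, worked out in Appendix A, is that the fermion can be shifted on a single face. This shift anticommutes with supersymmetry into the translation of that face alone. Supersymmetry then forces the coefficients of a term of order 0 or 2 to be polynomials in the $x_a$, up to equations of motion. Loop corrections have negative degree in the $x_a$, so they can only be field redefinitions.

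Equation (\ref{main2}) determines $w$ from commuting backgrounds $X_\mu={\rm diag}(x_{i\mu})$. There it says that $\langle\Tr H(u\cdot A)\rangle=\sum_iH(u\cdot x_i+u\cdot w_i)$ for every polynomial $H$. The leading effective action on any fuzzy space is thus fixed by graphs in which no background commutator appears.

In Appendix B we evaluate the first two terms:
\begin{equation}
w_i^{(1)}=(\alpha-1)\sum_j\frac{x_{ij}}{x_{ij}^4},\qquad
w_i^{(2)}\Big|_{\alpha=1}=4\sum_{j,k}\frac{x_{ij}}{x_{ij}^4\,x_{jk}^2\,x_{ki}^2}.
\label{w12}
\end{equation}
The variation of the classical action is $\Tr w_\mu E_\mu$ with $E_\mu=[X_\nu,[X_\nu,X_\mu]]$. For $\alpha=1$ and $\Psi=0$, the order 2 action up to two loops is therefore
\begin{equation}
W=-\frac14\Tr[X_\mu,X_\nu]^2
+2\sum_{i,j,k}\frac{x_{ij}\cdot(E_i-E_j)}{x_{ij}^4\,x_{jk}^2\,x_{ki}^2}.
\label{2loop}
\end{equation}
On a fuzzy manifold, each sum stands for $N$ times the average over the symplectic volume, and $E_i$ is the value at $x_i$ of the function corresponding to $E_\mu$.

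Formula (\ref{2loop}) holds for any shape and any symplectic form. On a product of spheres with scale factors $f_s$, we have $E_\mu=2f_s^2X_\mu$ on the $s$-th sphere. It then reduces to the result of the direct two loop calculation, eq.~(A.20) of \cite{KKT1}. The one loop term implied by (\ref{w12}) is checked against the determinant in Appendix B.

\section{Effective actions on homogeneous spaces}

Consider $n$ coincident copies of a $d$ dimensional fuzzy manifold of radius $R\sim fl$, with $N\sim nl^{d/2}$. Each face gives a factor $N$ and each commutator a factor $1/l$. By dimensional analysis, an $L$ loop term of order $r$ scales as
\begin{equation}
\frac{N^2}{l^{\,r}}\left(\frac{N}{R^4}\right)^{L-1}.
\label{count}
\end{equation}
The 't Hooft coupling is $N/R^4$, and the expansion in commutators is the expansion in $1/l$ at fixed coupling.

This counting applies as long as the faces stay apart. We can ensure this by displacing the manifold transversally by a different small amount on each face. We take $l\to\infty$ first and then remove the displacements. Throughout this section we assume that this procedure gives the large $N$ limit, so that nonplanar graphs and infrared modes are subleading. This is the power counting used for $d=4,6$ in \cite{IKTT,IT,KKT1,KKT2}, and we do not prove it. It does not apply to $S^2$, whose amplitudes are infrared dominated.

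By the theorem, the $O(N^2)$ terms with $r=0$ cancel at every loop order. The leading terms have $r=2$. They are $O(N)$ for $d=4$ and $O(N^{4/3})$ for $d=6$, and their sum is $S[Y]$.

We now take $X_\mu=ft_\mu$ for $\mu\le D$ and $X_\mu=0$ otherwise. Here $t_\mu$ generate a group of dimension $D\le9$, and
\begin{equation}
[t_\nu,[t_\nu,t_\mu]]=C_Gt_\mu,\qquad t_\mu t_\mu=C_2{\bf 1},\qquad
S[X]=\tfrac14C_GC_2f^4N .
\end{equation}
We consider $CP^2$ and the products of two or three spheres with equal spins. The symmetries fixing a point, including permutations of the spheres, leave only the radial direction in ${\mathbb R}^D$ invariant. The transverse components of $Y$ are constant, and they vanish by (\ref{main2}) with $k=1$. Hence $Y_\mu=ZX_\mu$, where $Z$ is a function of the coupling.

We measure the size of the space by the gauge invariant anisotropy
\begin{equation}
\tau=\frac1N\left\langle\Tr A_1^2-\Tr A_{10}^2\right\rangle .
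\end{equation}
Equation (\ref{main2}) with $k=2$ and $u\cdot A=A_1+iA_{10}$ gives $\tau=Z^2f^2C_2/D$, while (\ref{main1}) gives $W=Z^4S[X]$. Eliminating $Zf$, we obtain to all orders
\begin{equation}
W=\frac{C_GD^2N}{4C_2}\,\tau^2 .
\label{exact}
\end{equation}
The three cases are as follows.
\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & D & C_G & C_2 & W\\ \hline
S^2\times S^2 & 6 & 2 & N/2n & 36\,n\,\tau^2\\
CP^2 & 8 & 3 & 2N/3n & 72\,n\,\tau^2\\
S^2\times S^2\times S^2 & 9 & 2 & \frac34(N/n)^{2/3} & 54\,n^{2/3}N^{1/3}\tau^2
\end{array}
\label{table}
\end{equation}
The coefficients are independent of the coupling and of $\alpha$. At equal anisotropy, a single $S^2\times S^2$ has the lowest action in this list. The 6 dimensional space costs more by a factor of order $N^{1/3}$.

For $S^2\times S^2$, the all order action is written in \cite{IKTT} as $nN[(2\pi)^2/\lambda^2+\tilde h_4(\lambda^2)]$ with an undetermined function $\tilde h_4$. Putting $g=\lambda^2/(2\pi)^2=4n^2/f^4N$, we find
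\begin{equation}
\frac1g+\tilde h_4=\frac{36\,\tau^2}{N}.
\label{h4}
\end{equation}

This relation can be tested with two separate calculations in the literature. Define
\begin{equation}
F_3=\frac{f^6}{n^3}\sum_{i,j,k}\frac1{x_{ij}^2x_{jk}^2x_{ki}^2}.
\label{F3}
\end{equation}
The two loop moment of inertia, eq.~(4.9) of \cite{KTT}, gives
\begin{equation}
\tau=\frac{f^2N}{12n}+\frac{2n^3F_3}{3f^6N}+\cdots,\qquad\text{so that}\qquad
36n\tau^2=nN\left(\frac1g+F_3\,g+\cdots\right).
\label{check}
\end{equation}
The right-hand side is precisely the two loop effective action of \cite{IT}.\footnote{The first version of \cite{IKTT} has half of this two loop coefficient. The factor was corrected in \cite{IT}.}

For a general group, (\ref{2loop}) gives the two loop term $2C_Gn^3F_3/f^4$, in agreement with \cite{KKT2}. For $CP^2$, that paper extrapolated $F_3\simeq1.197$ from small matrices. It left open whether $CP^2$ or $S^2\times S^2$ has the lower two loop minimum. We show in Appendix B that
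\begin{equation}
F_3(CP^2)=\zeta(3),\qquad W_{CP^2}=nN\left(\frac2g+\frac32\zeta(3)\,g+\cdots\right).
\label{cp2}
\end{equation}
The two loop minimum is $2\sqrt{3\zeta(3)}\,nN=3.798\,nN$. For $S^2\times S^2$, the value $F_3=3.2639$ of \cite{KKT1} gives $3.613\,nN$, which is lower.

We can now examine the meaning of these minima. Since $S[Y]$ is homogeneous of degree four, it is not stationary under a rescaling of $Y$ unless it vanishes. Hence the leading action has no stationary point with $W\neq0$ at which the map $X\to Y$ is regular. This conclusion applies to inhomogeneous compact spaces as well. On $S^2\times S^2$ it reads
\begin{equation}
\frac{dW}{df}=72\,n\,\tau\,\frac{d\tau}{df}.
\end{equation}
At a stationary point in $f$, either the anisotropy vanishes or $f$ ceases to be a good coordinate for it. The solution at $g=F_3^{-1/2}$ is of the second kind. It is the turning point of the series (\ref{check}) for $\tau^2$, truncated at two loops.

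The relation between $f$ and $\tau$ depends on the gauge. By (\ref{w12}), the one loop action on $S^2\times S^2$ is
\begin{equation}
(\alpha-1)f^2\sum_{i,j}\frac1{x_{ij}^2}
=(\alpha-1)\,nN\int_0^1\!\!\int_0^1\frac{ds\,ds'}{s+s'}
=2\log2\,(\alpha-1)\,nN .
\end{equation}
We are free to choose $\alpha$ separately for each background. The choice $\alpha=e^{\kappa g}$ gives
\begin{equation}
W=nN\left(\frac1g+(F_3+2\kappa\log2)\,g+O(g^2)\right).
\end{equation}
At the order considered in \cite{IKTT}, the minimum moves with $\kappa$, and it disappears for $\kappa\le-F_3/(2\log2)$. The relation $W=36n\tau^2$ holds for every $\kappa$.

\section{Conclusions and Discussions}

We have shown that the planar effective action of IIB matrix model is classical below fourth order in commutators, once it is written in variables defined by the operators $\Tr(u\cdot A)^k$. The statement holds to all loop orders and on arbitrary backgrounds. Combined with large $N$ power counting, it gives the closed expressions (\ref{table}) for the $O(N)$ and $O(N^{4/3})$ actions on homogeneous spaces.

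The hierarchy between 4 and 6 dimensions proposed in \cite{IKTT} thus holds to all orders, with known coefficients. On the other hand, the $O(N)$ loop corrections only change the relation between the background and the physical size of the space. They do not select a size.

The theorem concerns the planar perturbation series, and it does not address nonperturbative effects or the dynamics of zero modes. It also leaves room for terms of order 4, the first of which is the one loop supergravity interaction \cite{IKKT}. On a 4 dimensional space these terms are smaller by a factor $1/N$, up to logarithms. A mechanism that fixes the size of a compact fuzzy space-time has to involve effects beyond the leading planar series.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove the theorem of section 2.

A \emph{functional} is a formal sum of products of traces of words in $\xi_a,\Psi_a$, with one trace for each face. The coefficients are smooth functions of the distinct points $x_a$. A functional $G$ is symmetric under permutations of the faces and depends on $x_a,\xi_a$ only through their sum:
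\begin{equation}
\frac{\partial G}{\partial x_{a\mu}}=T_{a\mu}G ,
\label{shift}
\end{equation}
where $T_{a\mu}$ generates the shift of $\xi_{a\mu}$ by the unit matrix.

A \emph{vector field} $U$ is defined in the same way, except that one face is open and carries a word instead of a trace. In the derivative $U\cdot G$, the open face is inserted into each face of $G$ in turn, and the closed faces of $U$ become new faces. We say that $U$ has degree $q$ if its $X$ component has order $q$ and its $\Psi$ component has order $q+\frac12$. It then raises the order by at least $q$. The lowest possible degree is $-\frac12$, and $\delta_\epsilon$ has degree $\frac12$.

We write that a coefficient is $O_p$ in $x_a$ if it and its derivatives in the other points are $O(|x_a|^{-p})$ as $x_a\to\infty$, locally uniformly in those points, with one more power of decay for each derivative in $x_a$.

\subsection*{Ward identities}

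We adapt the derivation of \cite{KM1}; see also \cite{Niel}. Write $\phi=(A,\psi)$. With the BRST operator $s$ and the auxiliary field $B=sb$, the gauge fixing and ghost terms are $s\Theta$, where
\begin{equation}
\Theta=\Tr b\left([\bar X_\mu,A_\mu]+\tfrac{\alpha}{2}B\right).
\end{equation}
Let $\tilde W$ be the 1PI action with $\bar X$ independent of the background, so that $W=\tilde W|_{\bar X=X}$. We denote 1PI graphs with two insertions by $\langle O;O'\rangle$ and absorb their overall sign in the notation.

A change of integration variables $R$ with unit Jacobian gives $\langle R\cdot S_{\rm tot}\rangle=\langle R\rangle\cdot\tilde W$, where $S_{\rm tot}=S+s\Theta$. Apply this with $R=s$, after adding to the action an infinitesimal multiple of a function $\Lambda$ of ghost number $-1$. When the backgrounds of the ghosts and of $B$ vanish, we obtain
\begin{equation}
\langle s\Lambda\rangle=\langle s\phi;\Lambda\rangle\cdot\tilde W .
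\label{brst}
\end{equation}
Next take $R=\delta_\epsilon$. Since $\delta_\epsilon S_{\rm tot}=s\,\delta_\epsilon\Theta$, we find
\begin{equation}
V_\epsilon\cdot\tilde W=0,\qquad
V_\epsilon=\langle\delta_\epsilon\phi\rangle-\langle s\phi;\delta_\epsilon\Theta\rangle .
\end{equation}
The dependence on $\bar X$ is also BRST exact. By (\ref{brst}), any vector field $U$ satisfies
\begin{equation}
U\cdot W=(U+JU)\cdot\tilde W,\qquad
JU=\langle s\phi;\Tr b[U_\mu,A_\mu]\rangle ,
\end{equation}
where $U_\mu$ is the $X$ component of $U$. The operator $J$ starts at one loop, so we may define $\Delta_\epsilon=(1+J)^{-1}V_\epsilon$. Then
\begin{equation}
\Delta_\epsilon\cdot W=0,\qquad \Delta_\epsilon=\delta_\epsilon+\text{loops}.
\label{ward}
\end{equation}
If $O$ is gauge invariant and $\delta_\epsilon O=0$, we can repeat the argument for $S+tO$. At first order in $t$ this gives, for some vector field $\Delta^O_\epsilon$,
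\begin{equation}
\Delta_\epsilon\cdot\langle O\rangle+\Delta_\epsilon^O\cdot W=0 .
\label{wardO}
\end{equation}

These identities hold for planar functionals. To see this, take a block diagonal background with $L+1$ blocks (\ref{faces}) of arbitrary sizes. At $L$ loops, select the terms with exactly one trace in each block. Only planar graphs have enough faces to contribute. The zero modes lie in the diagonal blocks and may be lifted by a quadratic regulator. The regulator modifies the identities only by 1PI graphs containing a line within a diagonal block, and these are absent from the selected terms.

The gauge fixing respects (\ref{transp}), so $\Delta_\epsilon$ transforms under it as $\delta_\epsilon$ does. The degrees occurring in $\Delta_\epsilon$ are therefore $\frac12,\frac52,\ldots$.

We also need the behavior of a graph as one point $x_a$ goes to infinity. Assign $|x_a|^{-1}$ to each end of a boson or ghost line bordering the face $a$, and $|x_a|^{-1/2}$ to each end of such a fermion line. The cubic boson and ghost vertices and the vertex $\delta_\epsilon\Theta$ grow at most as $|x_a|$. The other vertices are bounded. Each vertex on the face, together with its line ends, thus gives a negative power, and each matrix $\xi_a$ lowers the power by one. Since the coefficients are rational, we conclude:
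\begin{itemize}
\item[(a)] a loop term of $W$ containing $p\geq1$ matrices $\xi_a$ is $O_p$ in $x_a$;
\item[(b)] the loop part of the $X$ component of $\Delta_\epsilon$ is $O_1$ in the point of its open face, because the vertex $sA_\mu$ lies on that face.
\end{itemize}

\subsection*{Absence of invariants of low order}

Let ${\cal I}$ be the span of the products of traces in which one trace is a word multiplied by a classical equation of motion. This space is independent of the $x_a$. It is graded by the order and by the dimension, where $\xi$ has dimension 1 and $\Psi$ has dimension $\frac32$.

\medskip
\noindent{\bf Lemma.} {\it Let $G$ be a functional of order 0 or 2 such that $\delta_\epsilon G\in{\cal I}$ for all $\epsilon$. If its coefficients are homogeneous of negative degree in the $x_a$, then $G\in{\cal I}$.}
\medskip

Write $\delta_\epsilon=\epsilon^\beta\delta_\beta$, and let $\sigma_\gamma$ generate the shift of $\Psi_a^\gamma$ by the unit matrix on one chosen face $a$. Evaluating on $\xi$ and $\Psi$, we find
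\begin{equation}
\{\delta_\beta,\sigma_\gamma\}=\Gamma^\mu_{\beta\gamma}T_{a\mu},
\label{cliff}
\end{equation}
and $T_{a\mu}$ commutes with $\delta_\beta$ and $\sigma_\gamma$. All three operators are symmetries of $S$, so they preserve ${\cal I}$.

Since $G$ contains at most four fermions, $\sigma_{\gamma_1}\cdots\sigma_{\gamma_5}G=0$. We act on this equation with $\delta_{\beta_1}\cdots\delta_{\beta_5}$ and move each $\delta$ to the right, where it maps $G$ into ${\cal I}$. By (\ref{cliff}) and (\ref{shift}), the result is
\begin{equation}
\det_{1\le i,j\le5}\left(\Gamma^\mu_{\beta_i\gamma_j}\frac{\partial}{\partial x_{a\mu}}\right)G\in{\cal I}.
\label{minor}
\end{equation}
Expand $G$ modulo ${\cal I}$ in a homogeneous basis independent of the $x_a$. Each coefficient $G_I(x)$ is annihilated by all the operators in (\ref{minor}).

For a nonzero complex vector $p$, the matrix $\Gamma\cdot p$ has rank 16 if $p^2\ne0$ and rank 8 if $p^2=0$. Its $5\times5$ minors therefore vanish simultaneously only at $p=0$. By Hilbert's Nullstellensatz, they generate all monomials in $p$ of sufficiently high degree. Hence all sufficiently high derivatives of $G_I$ in $x_a$ vanish.

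This holds for every face, and the space of distinct points is connected, so $G_I$ is a polynomial. Having negative degree, it is zero. This proves the lemma. At order 4 we would need $9\times9$ minors, which vanish for null $p$; this is why the harmonic one loop interaction $1/|x|^8$ is allowed.

\subsection*{Construction of the new variables}

We prove (\ref{main1}) by induction on the number of loops. With the open face labeled by $a$, the correction in (\ref{redef}) is a vector field of degree 0,
\begin{equation}
UX_a=w_a,\qquad U\Psi_a=\sum_bK_{ab}\Psi_b .
\label{U}
\end{equation}
Here $w_a$ and $K_{ab}$ are functions of the $X$'s of all faces, symmetrically ordered on each face. The induction hypothesis includes that they are $O_1$ in $x_a$, translation invariant, $SO(10)$ covariant, and homogeneous of the degree required by dimensional analysis.

Suppose that $(Y,\eta)$ has been constructed up to $L-1$ loops, and let $G$ be the $L$ loop part of $W-S[Y,\eta]$. Only even orders occur, since symmetric ordering respects (\ref{transp}). We express (\ref{ward}) in the new variables. The loop corrections to $W$ below $L$ loops now have order at least 4. The $L$ loop identity through order $\frac52$ is therefore
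\begin{equation}
\delta_\epsilon G+\Delta_\epsilon^{(L)}\cdot S=0 .
\end{equation}
The second term belongs to ${\cal I}$.

The total dimension of $G$ is $4-4L$. Its coefficients thus have negative degree, except for the one loop potential on commuting backgrounds. That potential is proportional to $5-1-4=0$, from bosons, ghosts and fermions. The lemma now shows that the order 0 part of $G$ vanishes, since ${\cal I}$ has no element of order 0. It also shows that, around each configuration of points, the order 2 part equals $U\cdot S$ for a formal power series $U$ of the form (\ref{U}).

It remains to show that $U$ can be chosen globally. Writing $\partial_\mu=\partial/\partial x_{a\mu}$ and omitting traces of the unit matrix, $U\cdot S$ contains the terms
\begin{align}
&-\partial_\mu w_{a\nu}\Tr_a[\xi_\mu,\xi_\rho][\xi_\nu,\xi_\rho],\label{t1}\\
&-\Tr_a\big(\Psi\Gamma^\mu[\xi_\mu,\xi_\nu]\big)\,\partial_\nu K_{ab}\Tr_b\Psi\qquad(b\ne a),\label{t2}\\
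&-\Tr_a\Psi\Gamma^\mu[\xi_\mu,K_{aa}\Psi]-\tfrac12\partial_\mu w_{a\nu}\Tr_a\Psi\Gamma^\nu[\xi_\mu,\Psi].\label{t3}
\end{align}
The corresponding coefficients of $G$ determine the following quantities algebraically.
\begin{itemize}
\item Term (\ref{t1}) determines $h_{\mu\nu}=\partial_{(\mu}w_{a\nu)}$. Indeed, restricting $\xi$ to a plane measures the trace of $h$ over that plane.
\item Term (\ref{t2}) determines $k_\nu=\partial_\nu K_{ab}$. Suppose that $\Gamma^\mu k_\nu=\Gamma^\nu k_\mu$, and put $k_\mu=\bar\Gamma^\mu\chi_\mu$ with no sum. Then $\chi_\mu=-\chi_\nu$ for all $\mu\neq\nu$, so $k=0$.
\item Term (\ref{t3}) determines $K_{aa}$ once $w_a$ is given. Suppose that $\Gamma^\mu K+K^T\Gamma^\mu=0$ for all $\mu$. Then $K$ commutes with every $\bar\Gamma^\mu\Gamma^\nu$, so it is a scalar and hence zero.
\end{itemize}

Thus $h$ and $k$ are globally defined smooth functions. By (\ref{shift}), their Taylor series at any point are those of the formal solution there, so they obey the integrability conditions.

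Both are $O_2$ in $x_a$, and the coefficient of type (\ref{t3}) is $O_1$. For the contribution of $W$ this follows from (a). In $S[Y,\eta]$, these coefficients are polynomials in the lower loop $\partial w_a$, $\partial K_{ab}$ and $K_{aa}$. Every loop term of type (\ref{t1}) or (\ref{t2}) contains at least one differentiated factor, so the same bounds hold.

The space ${\mathbb R}^{10}$ with the other points removed is simply connected. We can therefore integrate
\begin{equation}
\partial_\lambda\partial_\mu w_{a\nu}=\partial_\lambda h_{\mu\nu}+\partial_\mu h_{\lambda\nu}-\partial_\nu h_{\lambda\mu},
\qquad \partial_\nu K_{ab}=k_\nu
\end{equation}
from infinity, and obtain unique solutions that are $O_1$.

These solutions differ from the formal one by a rigid motion and a fermion shift on the face $a$, with parameters depending on the other faces. Together with the associated spinor rotation, such a transformation leaves $S$ invariant. We may thus use the global $w_a$ and $K_{ab}$ in $U$. Then (\ref{t3}) fixes a global $K_{aa}$, which is $O_1$. Uniqueness implies the covariance and homogeneity of $U$. Adding $U$ to the redefinition completes the induction and proves (\ref{main1}).

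\subsection*{Supersymmetry of the new variables}

We next show that
\begin{equation}
\Delta_\epsilon Y_\mu=\epsilon\Gamma_\mu\eta+(\text{order}\ge\tfrac52).
\label{DY}
\end{equation}
Let $\Delta'$ be the degree $\frac12$ part of $\Delta_\epsilon-\delta_\epsilon$ in the variables $(Y,\eta)$. With $F_{\mu\nu}=[Y_\mu,Y_\nu]$, its general form is
\begin{equation}
\Delta'Y_a^\mu=\sum_b\eta_b\,e_{ab}^\mu,\qquad
\Delta'\eta_a=\sum_bv_{ab}^{\mu\nu}F_{b\,\mu\nu}+O(\eta^2).
\end{equation}
The spinors $e_{ab}$ are $O_1$ in the point $y_a$ of the open face, by (b) and the decay of $w$ and $K$. Equations (\ref{ward}) and (\ref{main1}) give $\Delta'\cdot S=0$ at order $\frac52$. We sort the terms linear in $\eta$ according to the faces that carry the fermion and the commutators.

Suppose first that both commutators lie on $a$ and the fermion on $b\ne a$. Only $e_{ab}$ contributes, and as in (\ref{t1}) we obtain $\partial^{(\mu}e_{ab}^{\nu)}=0$. A Killing vector that decays at infinity vanishes, so $e_{ab}=0$.

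Suppose next that everything lies on $a$. Since $\eta_a$ is arbitrary, we have at order 2
\begin{equation}
e^\nu[Y_\mu,F_{\mu\nu}]=\Gamma^\lambda v^{\mu\nu}[Y_\lambda,F_{\mu\nu}]
+\Gamma^\lambda\,\partial_\rho v^{\mu\nu}F_{\lambda\rho}F_{\mu\nu},
\end{equation}
where $e=e_{aa}$ and $v=v_{aa}$. In the rest of this paragraph $\mu\ne\nu$ and indices are not summed. The coefficient of $[Y_\mu,F_{\mu\nu}]$ gives $2v^{\mu\nu}=\bar\Gamma^\mu e^\nu$. Antisymmetry of $v$ then requires $e^\nu=\Gamma^\nu\epsilon'$ with a single spinor $\epsilon'$. The coefficient of $F_{\mu\nu}^2$ gives
\begin{equation}
\Gamma^\mu\partial_\mu\epsilon'+\Gamma^\nu\partial_\nu\epsilon'=0 .
\end{equation}
Using three different indices, we find $\partial_\mu\epsilon'=0$. Decay implies $\epsilon'=0$, and (\ref{DY}) follows.

\subsection*{Protected operators}

Let $O=\Tr(u\cdot A)^k$ with $u^2=0$. It is invariant under the eight supersymmetries with $(u\cdot\Gamma)\epsilon=0$. Let $O_L(y_1,\ldots,y_{L+1})$ be the $L$ loop, order 0 part of $\langle O\rangle$ in the new variables.

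The second term of (\ref{wardO}) has order at least $\frac32$. At order $\frac12$, equation (\ref{DY}) therefore gives
\begin{equation}
\sum_a\epsilon\Gamma^\mu\eta_a\,\frac{\partial O_L}{\partial y_{a\mu}}=0 .
\end{equation}
The only vectors $p$ for which $p\cdot\Gamma$ annihilates the kernel of $u\cdot\Gamma$ are the multiples of $u$. Hence $\partial O_L/\partial y_{a\mu}=u_\mu\varphi_a$ for some functions $\varphi_a$.

By a rotation and a rescaling we may take $u\cdot y=y^1+iy^2$. The function $O_L$ has degree $k-4L$ under dilatations and charge $k$ under rotations of the $(1,2)$ plane. These two statements read
\begin{equation}
\sum_a(u\cdot y_a)\varphi_a=(k-4L)\,O_L,\qquad
i\sum_a(u\cdot y_a)\varphi_a=ik\,O_L .
\end{equation}
Thus $O_L=0$ for $L\ge1$. Order 1 is excluded by (\ref{transp}). This proves (\ref{main2}) and completes the proof of the theorem.

\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}
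\setcounter{equation}{0}

Here we derive (\ref{w12}) and (\ref{cp2}).

On a commuting background we put $z_i=u\cdot x_i$, $z_{ij}=z_i-z_j$ and $\zeta=u\cdot(A-X)$. Only the off-diagonal elements of $\zeta$ enter graphs with distinct faces. Perturbation theory for eigenvalues gives
\begin{equation}
\Tr H(u\cdot A)=\sum_iH(z_i)+\sum_iH'(z_i)\Big(\sum_j\frac{\zeta_{ij}\zeta_{ji}}{z_{ij}}
+\sum_{j,k}\frac{\zeta_{ij}\zeta_{jk}\zeta_{ki}}{z_{ij}z_{ik}}\Big)+O(\zeta^4).
\label{eig}
\end{equation}

\subsection*{One loop}

The boson propagator is $\delta^{\mu\nu}/x_{ij}^2+(\alpha-1)x_{ij}^\mu x_{ij}^\nu/x_{ij}^4$. Since $u^2=0$, we have $\langle\zeta_{ij}\zeta_{ji}\rangle=(\alpha-1)z_{ij}^2/x_{ij}^4$. Inserting this in (\ref{eig}) gives $w^{(1)}$.

As a check, we compute the $\alpha$ dependence of the determinant. Let $P_\mu=[X_\mu,\cdot\,]$ and $\hat E_\mu=[E_\mu,\cdot\,]$. The boson kinetic operator is $M_\alpha=M_1-(1-\alpha^{-1})PP^T$, and gauge invariance of $S$ gives $M_1P=PP^2+\hat E$. Up to a constant factor,
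\begin{equation}
\frac{\det M_\alpha}{\det M_1}=\det\left(1+(\alpha-1)P^TM_1^{-1}\hat E\,P^{-2}\right).
\end{equation}
For $\alpha=1$ the one loop action starts at order 4 \cite{IKKT}. The order 2 term is therefore $\frac12(\alpha-1)\sum_{i,j}x_{ij}\cdot(E_i-E_j)/x_{ij}^4$. This equals $\sum_iw_i^{(1)}\cdot E_i$, as the theorem requires.

\subsection*{Two loops}

We set $\alpha=1$. The tree level two and three point functions of $\zeta$ are proportional to $u^2$ and vanish. Only the one loop correction to $\langle\zeta_{ij}\zeta_{ji}\rangle$ contributes to (\ref{eig}). For a third face $k$, put
\begin{equation}
p_1=x_{ij},\quad p_2=x_{jk},\quad p_3=x_{ki},\qquad q_s=u\cdot p_s,\qquad \omega=q_2-q_3 .
\end{equation}
Then $q_1+q_2+q_3=0$ and $4q_2q_3=q_1^2-\omega^2$. We list the contributions in units of $1/(p_1^4p_2^2p_3^2)$.

The quartic vertex gives a multiple of $u^2$ and drops out. The cubic vertex contracted with $u$ is
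\begin{equation}
V_{\mu\nu}=u_\mu(p_1-p_2)_\nu+\omega\,\delta_{\mu\nu}+u_\nu(p_3-p_1)_\mu .
\end{equation}
The boson loop therefore gives
\begin{equation}
V_{\mu\nu}V_{\mu\nu}=8\omega^2+2(q_1-q_2)(q_3-q_1)=\tfrac12(17\omega^2-9q_1^2).
\end{equation}
The two orientations of the ghost loop give $2q_2q_3$. The fermion loop gives
\begin{equation}
{\rm tr}\,(p_2\cdot\bar\Gamma)(u\cdot\Gamma)(p_3\cdot\bar\Gamma)(u\cdot\Gamma)=32q_2q_3 .
\end{equation}
In the sum $\omega^2$ cancels, and we obtain
\begin{equation}
\langle\zeta_{ij}\zeta_{ji}\rangle=4\sum_k\frac{z_{ij}^2}{x_{ij}^4x_{jk}^2x_{ki}^2}.
\end{equation}
This agrees with the self-energy in eq.~(4.4) of \cite{KTT}. Inserting it in (\ref{eig}) gives $w^{(2)}$.

\subsection*{Two loop amplitude on $CP^2$}

In the representation $(p,0)$ of $SU(3)$ we have $N/n\simeq p^2/2$. Points are unit vectors $|v\rangle\in{\mathbb C}^3$ up to a phase, and their distances are
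\begin{equation}
x_{ij}^2=f^2p^2s_{ij},\qquad s_{ij}=1-|\langle v_i|v_j\rangle|^2 .
\end{equation}
By (\ref{F3}), $F_3$ is $\frac18$ of the trace of the cube of the integral operator with kernel $1/s$, taken with the normalized invariant measure.

The eigenspaces of this operator are the representations $(j,j)$, of dimension $(j+1)^3$. Their zonal functions are ${}_2F_1(-j,j+2;2;s)$, and the radial measure is $2s\,ds$ on $[0,1]$. The eigenvalues are thus
\begin{equation}
2\int_0^1{}_2F_1(-j,j+2;2;s)\,ds
=\frac{2\left[1-{}_2F_1(-j-1,j+1;1;1)\right]}{(j+1)^2}=\frac2{(j+1)^2},
\end{equation}
where the last step is the Chu--Vandermonde identity. We conclude that
\begin{equation}
F_3=\frac18\sum_{j\ge0}(j+1)^3\frac8{(j+1)^6}=\zeta(3).
\end{equation}

\end{document}
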